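\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{Exact fraction of trapped resonances in an open chaotic cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a cavity is opened more widely, some of its resonances become narrower. This effect, resonance trapping, has been observed in a microwave billiard, but the share of the resonances showing it has not been predicted. In this letter that share is derived exactly in the random matrix model with time-reversal symmetry, for any fixed number of channels and arbitrary complex couplings. For one channel of real coupling $\alpha\le1$, the fraction of narrowing resonances is $f(\alpha)=\frac12[1-(1-\alpha^2)/\sqrt{1+\alpha^2}]$, and $f(1/\alpha)=1-f(\alpha)$. The law is universal and holds for a single large sample. Half of the resonances narrow at perfect coupling, and trapping is not complete at any finite coupling.
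\end{abstract}

\maketitle

Overlapping resonances that share a few decay channels have long been known to redistribute their widths \cite{moldauer,sokolov}. A few states take over most of the decay, and the others become long-lived. Persson, Rotter, St\"ockmann and Barth observed this directly in a Sinai cavity coupled to a waveguide through a variable slit \cite{persson}. Of 127 resonances, 47 became narrower as the slit was opened and 11 ceased to broaden. They concluded that at least 46\% are trapped, and made no comparison with statistical theory. For time-reversal invariant systems, the width distribution at a given coupling is known \cite{sft} and has been measured \cite{kuhl}. For one channel, the joint law of width and Petermann factor is also known \cite{osman}, and the emergence of the broad state has been analysed \cite{outlier}. The response of the widths to a perturbation inside the cavity has been obtained at weak coupling \cite{shifts}; see \cite{review} for a recent survey. None of these results determines how many widths decrease when the coupling grows. That depends on the phases of the residues at the poles, and to our knowledge it has not been calculated.

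The standard model of the effect is the Hamiltonian
\begin{equation}
\cH=H_0-iW,\qquad W=\sum_{c=1}^K\gamma_cV_cV_c^T,\qquad \re\gamma_c>0 ,
\label{eq:H}
\end{equation}
with eigenvalues $\cE_n=E_n-\frac i2\Gamma_n$. Here $H_0$ is a real symmetric $N\times N$ matrix. The channel vectors $V_c$ have independent centred Gaussian entries of variance $1/N$, independent of $H_0$. Unequal and complex $\gamma_c$ are allowed, since both occur in realistic systems \cite{persson}. The $\gamma_c$ depend on a control parameter such as the slit width, while $H_0$ and the $V_c$ are fixed. A dot denotes the derivative with respect to this parameter, and we assume that not all $\dot\gamma_c$ vanish. We call a resonance trapped, at a given value of the parameter, if its rate $v_n=\dot\Gamma_n/\Gamma_n$ is negative. Uniform wall absorption adds a constant to all widths and does not affect this sign.

Our aim is the distribution of the $v_n$, and in particular the trapped fraction $f$, for $N\to\infty$ at fixed $K$. For one channel with $\gamma=\alpha$ real and increasing, the answer at the band centre is
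\begin{equation}
f(\alpha)=\frac12\left[1-\frac{1-\alpha^2}{\sqrt{1+\alpha^2}}\right]\quad(\alpha\le1),
\qquad f(1/\alpha)=1-f(\alpha).
\label{eq:main}
\end{equation}
The general results are Eqs.~(\ref{eq:general}), (\ref{eq:one}) and (\ref{eq:F}) below.

We need two properties of the closed system. Let $\rho(E)=\sqrt{4-E^2}/2\pi$ and $m(z)=\int\rho(E)\,dE/(E-z)$.

(A) For each $|E|<2$, the levels of $H_0$, measured from $E$ in units of $1/[N\pi\rho(E)]$, converge in law to the bulk point process of the Gaussian orthogonal ensemble (GOE).

(B) For $\re z$ in a compact part of $(-2,2)$ there is a constant $C$ such that
\[
\bigl\langle|N^{-1}\operatorname{Tr}(H_0-z)^{-1}-m(z)|^2\bigr\rangle\le C/(N\im z)^2,\qquad C/N\le\im z\le1/C .
\]
For the GOE, (A) is classical and (B) is proved in \cite{bmp}. For real symmetric Wigner matrices with independent, identically distributed, centred entries of variance $1/N$ and subexponential tails, (A) is proved in \cite{beyy} and (B) in \cite{gnt}.

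At the energy $E$ the channels are described by
\begin{equation}
\frac1{\kappa_c}=\frac{1/\gamma_c+iE/2}{\pi\rho(E)},\quad
g_c=\frac{1+|\kappa_c|^2}{2\re\kappa_c},\quad
h_ce^{i\vartheta_c}=g_c-\kappa_c,\quad
a_c=\frac{e^{-i\vartheta_c}\dot\kappa_c}{\re\kappa_c},
\label{eq:par}
\end{equation}
where $h_c=\sqrt{g_c^2-1}$ and $\vartheta_c$ is arbitrary if $h_c=0$. The transmission coefficients are $T_c=2/(g_c+1)$, and differentiation gives $h_c\re a_c=-\dot g_c$. For $0<q<1$, $-1<\lambda<1$ and $\xi\in\mathbb C^K$ we put $b=1-q^2$, $\mu=1-\lambda^2$, $L_c=g_c+\lambda$ and
\begin{gather}
Y=\sum_c|\xi_c|^2,\qquad S=\sum_c\frac{|\xi_c|^2}{L_c},\qquad
R=R_1+iR_2=\sum_c\frac{h_c\xi_c^2}{L_c}-qY,\nonumber\\
G=\prod_c\frac{2L_c}{\pi\sqrt b}\exp\Bigl\{-\frac2b\bigl[(g_c+\lambda b)|\xi_c|^2-qh_c\re\xi_c^2\bigr]\Bigr\},\qquad
P=\frac{q^3\mu}{b^3}\bigl(|R|^2+\mu S^2\bigr)G .
\label{eq:P}
\end{gather}
Here $q$ will be the phase rigidity of a resonance state, the $\xi_c$ its decay amplitudes, and $Y=N\pi\rho\,\Gamma/2$ its scaled width. The variable $\lambda$ is auxiliary.

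\medskip
\noindent\textbf{Theorem.} \emph{$P$ is a probability density. Under (A) and (B), the empirical distribution of the $N$ pairs $(E_n,v_n)$ converges weakly, in probability, to a nonrandom law. In this law $E$ has the density $\rho$, and at given $E$ the rate is distributed as}
\begin{equation}
v=\frac{\re\sum_ca_c\xi_c^2}{qY}
\label{eq:v}
\end{equation}
\emph{under $P$. The trapped fraction $f=\operatorname{Prob}(v<0)$ at the energy $E$ satisfies}
\begin{equation}
1-2f=\int_0^1\frac{dq}b\int_{-1}^1d\lambda\int d^{2K}\xi\;G\,
\delta\Bigl(\re\sum_ca_c\xi_c^2\Bigr)\Bigl[U+\frac{q^2\mu}b\bigl(SU-\re R\bar Z\bigr)\Bigr],
\label{eq:general}
\end{equation}
\emph{where $U=-\sum_c\dot g_c|\xi_c|^2/L_c$ and $Z=\sum_ca_c\xi_c^2/L_c$.}
\medskip

The $q$ integral is meant as an improper one. Real or degenerate eigenvalues may be given any rate, because their share tends to zero. The proof has three steps. We derive $P$ for the GOE, show that it is a total divergence, and then pass to a single sample of a general ensemble.

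In the first step we count eigenvectors by the Kac--Rice formula, an approach due to Sommers and Iida and to Fyodorov, and used for complex symmetric matrices by Akemann, Fyodorov and Savin \cite{kacrice}. The formula states that the mean density of zeros of a smooth nondegenerate Gaussian field equals the probability density of the field at zero times the conditional mean of its absolute Jacobian \cite{azais}.

Let $H_0$ have the weight $\exp(-\frac N4\operatorname{Tr}H_0^2)$, let the $V_c$ be fixed and orthonormal, and take $E=0$, so that $\gamma_c=\kappa_c$. The unit eigenvectors $\psi$ are the zeros of the field $(1-\psi\psi^\dagger)\cH\psi$ on complex projective space. The Jacobian at the $n$th zero is $\prod_{l\ne n}|\cE_l-\cE_n|^2$. Choose the phase of $\psi$ so that $q=\psi^T\psi\ge0$. For $0<q<1$ we have
\[
\psi=c_+e_1+ic_-e_2,\qquad c_\pm^2=(1\pm q)/2,
\]
in some real orthonormal basis $e_1,\dots,e_N$. Projective space has the volume $\pi^{N-1}/(N-1)!$. Under the uniform measure, $(e_1,e_2)$ is a uniformly distributed frame and the $c_\pm^2$ are the normalized eigenvalues of a $2\times2$ Wishart matrix. Hence $q$ has the density $(N-1)qb^{(N-3)/2}$, and the density of the amplitudes $u_c=\sqrt N\,V_c^T\psi$ tends to
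\begin{equation}
\prod_c(\pi\sqrt b)^{-1}\exp\bigl[-(|u_c|^2-q\re u_c^2)/b\bigr].
\label{eq:haar}
\end{equation}

Write $\psi^\dagger\cH\psi=\cE=x-iy$ and $\xi_c=e^{i\vartheta_c/2}\sqrt{\re\kappa_c}\,u_c$. Then $Ny=Y$. Since $\cH$ is symmetric, an eigenvalue moves according to $\dot\cE=-i\psi^T\dot W\psi/q$, which is Eq.~(\ref{eq:v}). We take $N\to\infty$ with $Nx$, $q$ and $u$ fixed.

Up to nonrandom terms, $x=c_+^2H_{11}+c_-^2H_{22}$, where $H_{jl}=e_j^TH_0e_l$. Likewise, the field has the component $c_+c_-(H_{11}-H_{22})+iH_{12}$ along $c_-e_1-ic_+e_2$, and the components $c_+H_{j1}+ic_-H_{j2}$ along $e_j$, $j\ge3$. This linear map of $2N-1$ matrix elements has the Jacobian $(\sqrt b/2)^{N-1}$. At a zero, the elements are fixed by $H_0\psi=\phi\equiv(\cE+iW)\psi$, and $H_{11},H_{12},H_{22}$ are $O(1/N)$. Their joint density is therefore
\begin{equation}
\tfrac12(N/2\pi)^{N-1/2}\exp\bigl[-N(|\phi|^2-q\re\phi^T\phi)/b+O(1/N)\bigr].
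\label{eq:rows}
\end{equation}
Here $N|\phi|^2\to\sum|\kappa_cu_c|^2$ and $N\phi^T\phi\to-\sum\kappa_c^2u_c^2$. Because $1-\kappa_c^2=2(g_c-\kappa_c)\re\kappa_c$, the exponents of (\ref{eq:haar}) and (\ref{eq:rows}) add up to the exponent of $G$ at $\lambda=0$.

To average the Jacobian, write the bilinear form $\cH-\cE+\epsilon$ in the basis $\psi,\bar\psi,e_3,\dots,e_N$ and expand its determinant to first order in $\epsilon$. This gives $\prod_{l\ne n}(\cE_l-\cE_n)=-(q/b)\det\mathcal C$, where $\mathcal C$ is the form $\cH-\cE$ on the last $N-1$ basis vectors. The first row and column of $\mathcal C$ are nonrandom, since
\[
(\cH-\cE)\bar\psi=-2i(\re W-y)\bar\psi .
\]
Thus $\mathcal C=\mathcal C_0+H'$, with $\mathcal C_0$ nonrandom and symmetric and $H'$ the free GOE block on $e_3,\dots,e_N$. Let $\Pi$ project on that block. We use a duality of the type found in \cite{brezin},
\begin{equation}
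\langle|\det\mathcal C|^2\rangle=\left\langle\det
\begin{pmatrix}\mathcal C_0+i(\sigma-\lambda)\Pi&i\nu\Pi\\ i\nu\Pi&\bar{\mathcal C}_0+i(\sigma+\lambda)\Pi\end{pmatrix}\right\rangle .
\label{eq:dual}
\end{equation}
On the right, $\nu^2=|\nu_1|^2+|\nu_2|^2$, and $\sigma,\lambda\in\mathbb R$ and $\nu_1,\nu_2\in\mathbb C$ have the weight $(N/\pi)^3e^{-N(\sigma^2+\lambda^2+\nu^2)}$.

To prove (\ref{eq:dual}), write $|\det\mathcal C|^2$ as the Grassmann integral of $\exp(\chi_1^T\mathcal C\chi_2+\chi_3^T\bar{\mathcal C}\chi_4)$ and put $s_{jl}=\chi_j^T\Pi\chi_l$. The average over $H'$ produces
\begin{align*}
&\exp\Bigl[-\frac{s_{12}^2+s_{34}^2}{2N}+\frac{s_{14}s_{23}-s_{13}s_{24}}N\Bigr]\\
&\qquad=\bigl\langle\exp i[(\sigma-\lambda)s_{12}+(\sigma+\lambda)s_{34}+\nu_1s_{14}-\bar\nu_1s_{23}+\nu_2s_{13}+\bar\nu_2s_{24}]\bigr\rangle .
\end{align*}
An $SU(2)$ rotation of $(\chi_3,\chi_4)$ turns $(\nu_1,\nu_2)$ into $(\nu,0)$ and leaves $s_{34}$ and $\chi_3^T\bar{\mathcal C}_0\chi_4$ unchanged. Integration over the $\chi_j$ then gives (\ref{eq:dual}).

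Each of the $N-2-K$ directions in the block that are orthogonal to all channels contributes the factor $(i\sigma-x)^2+(\lambda-y)^2+\nu^2$ to (\ref{eq:dual}). What remains is a determinant of order $2K+2$, which after multiplication by $N^2$ tends to a polynomial in $\sigma,\lambda,\nu$. Laplace's method therefore applies. With $r^2=\lambda^2+\nu^2$, the function $|r^2-\sigma^2|e^{-r^2-\sigma^2}$ is maximal on the sphere $\sigma=0$, $r=1$ and at the two points $r=0$, $\sigma=\pm1$. These two maxima are nondegenerate in all six variables, so they contribute less by a factor $N^{-2}$. On the sphere, the two transverse integrals give $e^{-N}\pi/2N$, the surface element is $2\pi^2\mu\,d\lambda$, and the shift by $y$ gives $e^{-2\lambda Y}$.

The vectors $\Pi V_c$ are orthonormal up to $O(1/N)$. On the sphere, channel $c$ thus contributes the block
\[
\begin{pmatrix}-i(\kappa_c+\lambda)&i\sqrt\mu\\ i\sqrt\mu&i(\bar\kappa_c+\lambda)\end{pmatrix},
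\qquad\text{of determinant }2L_c\re\kappa_c .
\]
The corner element of $\mathcal C_0$ is $-2i(\sum_c\bar u_c^2\re\kappa_c-qY)/N$, and its border elements are $-2i\bar u_c\re\kappa_c/\sqrt N$. Eliminating the channel blocks leaves the Schur complement
\[
\frac{2i}N\begin{pmatrix}-\bar R&\sqrt\mu\,S\\ \sqrt\mu\,S&R\end{pmatrix}.
\]
Consequently
\[
\langle|\det\mathcal C|^2\rangle\simeq4e^{-N}\int_{-1}^1d\lambda\,\mu\,e^{-2\lambda Y}(|R|^2+\mu S^2)\prod_c2L_c\re\kappa_c .
\]
By Stirling's formula, the volume, the density of $q$, the factor $(2/\sqrt b)^{N-1}$ and the prefactor of (\ref{eq:rows}) combine to $(q/b)Ne^N/4\pi$. The product $\prod_c\re\kappa_c$ converts $d^{2K}u$ into $d^{2K}\xi$. The mean density of resonances with respect to $(N\,dx/\pi)\,dq\,d^{2K}\xi$ therefore converges pointwise to $\int P\,d\lambda$.

The second step is what makes the trapped fraction computable. On the space of $(q,\lambda,\xi)$ we introduce three vector fields, with the nonzero components
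\[
X_1:\ \delta\lambda=1,\ \delta\xi_c=-\frac{\xi_c}{2L_c};\qquad
X_2:\ \delta\xi_c=\frac{i\xi_c}{2L_c};\qquad
X_3:\ \delta q=1,\ \delta\xi_c=\frac{h_c\bar\xi_c/L_c-q\xi_c}{2b}.
\]
Let $d_j$ be the derivative along $X_j$, and let $D_jG=\operatorname{div}(GX_j)$. The divergences of the fields are $-\sum1/L_c$, $0$ and $-Kq/b$. They cancel the derivatives of the prefactor of $G$, so only the exponent has to be differentiated. With $h_c^2/L_c=g_c-\lambda-\mu/L_c$ one obtains
\[
D_1G=-\frac{2q}b(R_1+\lambda qS)G,\qquad D_2G=-\frac{2q}bR_2G,\qquad
D_3G=-\frac{2q}{b^2}(\mu S-\lambda qR_1)G .
\]
Hence
\[
2P=-\frac{q^2\mu}{b^2}\,(R_1D_1G+R_2D_2G+bSD_3G).
\]
We now move the coefficients inside the divergences. With $\Sigma=\sum_ch_c\re\xi_c^2/L_c^2$,
\[
d_1R_1=qS-2\Sigma,\qquad d_2R_2=\Sigma,\qquad b\,d_3S=\Sigma-qS ,
\]
and these three terms sum to zero. The derivatives of $\mu$ and of $q^2/b$ leave $(2q/b^2)(\mu S-\lambda qR_1)G$, which equals $-D_3G$. We arrive at
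\begin{equation}
2P=-\operatorname{div}J,\qquad
J=G\Bigl[\frac{q^2\mu}{b^2}(R_1X_1+R_2X_2)+\Bigl(1+\frac{q^2\mu S}b\Bigr)X_3\Bigr].
\label{eq:div}
\end{equation}

Apply Gauss' theorem on $\epsilon<q<1-\epsilon$. There is no flux at large $\xi$, because $g_c+\lambda b-qh_c\ge\sqrt b-b>0$. There is none at $\lambda=\pm1$, because $\mu$ vanishes there and $h_c/L_c$ is bounded, even for $g_c=1$. For the two remaining faces we use the Gaussian integrals
\[
\int G\,d^{2K}\xi=\prod_c\frac{L_c}{\sqrt{Q_c}},\qquad
\frac{\int|\xi_c|^2G\,d^{2K}\xi}{\int G\,d^{2K}\xi}=\frac{L_c-\lambda q^2}{2Q_c},\qquad
Q_c=L_c^2+q^2\Bigl(\frac1b-\lambda^2\Bigr).
\]
Since $\mu\le2L_c$ and $Q_c\ge L_c^2+q^4/b$, the Gaussian mean of $q^2\mu S/b$ is at most $\sum_cq^2(L_c+q^2)/(bL_c^2+q^4)$. This is bounded, and it tends to zero with $q$ for each $\lambda>-1$. Moreover, $\int G\,d^{2K}\xi\le1$, with the limit $0$ as $q\to1$ and the limit $1$ as $q\to0$. By dominated convergence, the only flux left is that of $G$ at $q=0$, which equals $2$. Thus $\int P=1$.

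Now fix a number $v$ and let $\Omega=\re\sum_ca_c\xi_c^2-vqY$. The distribution function $F$ of the rate obeys $1-2F(v)=\int P\operatorname{sign}\Omega$. At $q=0$, the substitution $\xi\to i\xi$ preserves $G$ and reverses $\Omega$, so this time the boundary term vanishes. Integration by parts gives
\begin{equation}
1-2F(v)=\int\delta(\Omega)\,J\cdot\nabla\Omega .
\label{eq:flux}
\end{equation}
For $v=0$ we have $d_1\Omega=-\re Z$, $d_2\Omega=-\im Z$ and $b\,d_3\Omega=U-q\Omega$. This proves (\ref{eq:general}).

In the third step we return to the model (\ref{eq:H}) under (A) and (B). We use a scaling limit of the reaction matrix of the kind constructed by Aizenman and Warzel \cite{aw}. Fix $E$, put $\zeta=N\pi\rho(E)(\cE-E)$, and let $x_j$ be the levels of $H_0$ on the same scale. Define
\[
M_N(\zeta)=\sum_j\frac{w_jw_j^T}{x_j-\zeta},\qquad m_N(\zeta)=\sum_j\frac1{x_j-\zeta}.
\]
The $w_j\in\mathbb R^K$ are the components of the $\sqrt N\,V_c$ in the eigenbasis of $H_0$. They are independent standard Gaussian vectors. With $\gamma=\operatorname{diag}(\gamma_c)$, the resonances in the lower half-plane are the zeros of $\det[(\pi\rho\gamma)^{-1}-iM_N]$.

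By (B), for large $\eta$ we have $m_N(i\eta)=i-E/(2\pi\rho)+O(1/\eta)+o(1)$ in mean square. Hence $\sum_{|x_j|>X}x_j^{-2}\le2\im m_N(iX)/X$ has mean $O(1/X)$. Up to a constant, this sum bounds both the conditional mean and the conditional variance, given the levels, of the terms $|x_j|>X$ in $M_N(\zeta)-m_N(i\eta)$. The other terms converge by (A). Letting $N$, $X$ and $\eta$ grow in this order, we find that $M_N+E/(2\pi\rho)$ converges in law to
\[
M(\zeta)=i+\lim_{\eta\to\infty}\sum_j\Bigl[\frac{w_jw_j^T}{x_j-\zeta}-\frac1{x_j-i\eta}\Bigr],
\]
where the $x_j$ now form the GOE bulk process. The limit in $\eta$ exists in mean square by (B) and Fatou's lemma. By analyticity, the convergence is locally uniform in the lower half-plane. The limiting resonances are the zeros of $\det(\kappa^{-1}-iM)$, with $\kappa$ given by (\ref{eq:par}).

The law of $M$ depends neither on $E$ nor on the ensemble. Orthonormalizing the $V_c$ does not change it, since $V_c^TV_{c'}\to\delta_{cc'}$. The function $M$ is covariant under real shifts, because a shift alters the subtracted sum only by $O(1/\eta)$. The GOE bulk process is mixing (see, e.g., \cite{mixing}) and the $w_j$ are independent. Therefore $M$ is stationary and ergodic.

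The limiting zeros are almost surely simple. To see this, select $K$ of the vectors $w_j$ and condition on everything but $t_j=|w_j|^2$. The determinant is affine in each $t_j$, and the coefficient of $t_1\cdots t_K$ has no zeros. Suppose an analytic function $f_1$ has only simple zeros. Then $f_0+tf_1$ can have a multiple zero only if $t$ is a critical value of $-f_0/f_1$, or equals $-f_0'/f_1'$ at a zero of $f_1$. These are countably many values, and the claim follows by using this $K$ times. By Hurwitz's theorem and implicit differentiation, the resonances converge in law together with their rates.

Their numbers in bounded regions are also controlled. On the scale $\zeta$, the resolvents of $\cH$ and $H_0$ at $i\eta$ have norm at most $1/\eta$, and their difference has rank at most $K$. Schur's inequality gives
\begin{equation}
\sum_n|\zeta_n-i\eta|^{-2}\le2\im m_N(i\eta)/\eta+8K/\eta^2 ,
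\label{eq:schur}
\end{equation}
which is bounded in mean square by (B).

Let $\Phi(E,Y,v)\ge0$ be continuous with compact support in $|E|<2$, $Y>0$, and put
\[
A_N(E)=\frac\pi\ell\sum_{0\le\re\zeta_n<\ell}\Phi(E_n,Y_n,v_n).
\]
Then $\int\rho A_N\,dE=N^{-1}\sum_n\Phi(E_n,Y_n,v_n)+O(\ell/N)$. For fixed $\ell$, $A_N(E)$ converges in law to the same sum over the limiting resonances, and it is uniformly integrable by (\ref{eq:schur}). As $\ell\to\infty$, the limiting sum tends in mean to its expectation $\Lambda_E(\Phi)$, by the ergodic theorem. Dominated convergence in $E$ now yields
\[
\frac1N\sum_n\Phi(E_n,Y_n,v_n)\to\int\rho(E)\Lambda_E(\Phi)\,dE\qquad\text{in mean.}
\]
The measure on the right has mass at most one, since there are only $N$ resonances.

On the other hand, $\Lambda_E$ depends only on $\kappa$ and $\dot\kappa$. It can thus be computed from the GOE at the band centre. By the first step and Fatou's lemma, $\Lambda_E(\Phi)\ge\int P\,\Phi$. By the second step, this lower bound already has mass one. Equality therefore holds for almost all $E$, and no mass escapes to the band edges or to extreme widths or rates. This completes the proof of the theorem. Since the law of $v$ has no atom, the trapped fraction of a single sample in any fixed energy interval inside the band converges to the average of $f$ over that interval with the weight $\rho$.

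We now evaluate the result, beginning with equivalent channels, $\gamma_c=\gamma$. With $\omega=\sum_c\xi_c^2$, the square bracket of (\ref{eq:general}) reduces on the surface $\re(a\omega)=0$ to
\[
-\frac{\dot g}L\Bigl[Y+\frac{q^2\mu}{bL}\bigl(Y^2-|\omega|^2\bigr)\Bigr].
\]
As $|\omega|\le Y$, the sign of $1-2f$ is that of $\dot T$. For any $K$ and along any path of the complex coupling, \emph{the trapped resonances are in the majority exactly when the transmission coefficient decreases}. At $T=1$ they make up one half.

For $K=1$ put $\theta=\arg a$ and
\[
p=h\cos\theta=-\dot g\,\frac{\re\kappa}{|\dot\kappa|},\qquad k=\sqrt{1+p^2},\qquad\hat g=\frac{g+k}2 .
\]
With $\xi^2=Ye^{i\varphi}$, the $\delta$ function selects $\varphi=\pm\pi/2-\theta$. The integral over $Y$ gives
\[
1-2f=\frac p{2\pi}\int_{-1}^1d\lambda\int_{-1}^1\frac{dq}{\sqrt b\,(g+\lambda b+qh\sin\theta)} .
\]
Substitute $q=(1-\tau^2)/(1+\tau^2)$ and put $g_\pm=g\pm h\sin\theta$, so that $g_+g_-=k^2$. The inner integral becomes
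\[
\int_0^\infty\frac{2(1+\tau^2)\,d\tau}{g_++(2g+4\lambda)\tau^2+g_-\tau^4}
=\frac{\pi\,(g_+^{-1/2}+g_-^{-1/2})}{\sqrt{2g+4\lambda+2k}}=\frac\pi k\sqrt{\frac{\hat g}{\hat g+\lambda}} .
\]
Hence, for one channel at any energy and any complex coupling,
\begin{equation}
f=\frac12-\frac p{2k}\sqrt{\hat g}\,\Bigl(\sqrt{\hat g+1}-\sqrt{\hat g-1}\Bigr).
\label{eq:one}
\end{equation}
For the coupling $\gamma=\alpha e^{i\beta}$ used in \cite{persson}, with $\alpha$ increasing and $E=0$, one has $p=(1/\alpha-\alpha)/2$ and $\hat g=k(1+1/\cos\beta)/2$. Setting $\beta=0$ gives Eq.~(\ref{eq:main}).

For $K$ channels of equal real coupling $\alpha\le1$ at $E=0$, we can give the whole distribution of $v=d\ln\Gamma/d\ln\alpha$. Here $g=(1/\alpha+\alpha)/2$ and $a=1$. On the surface $\Omega=0$ the ratio $t=\re\omega/Y$ equals $vq$, and
\[
d_1\Omega=0,\qquad R_2\,d_2\Omega=-h(\im\omega)^2/L^2,\qquad d_3\Omega=Y\bigl[h(1-t^2)/(bL)-v\bigr].
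\]
Averaging over the directions of $\re\xi$ and $\im\xi$ replaces $(\im\omega)^2$ by $Y^2(1-t^2)/K$. Put $B=g+\lambda b-hqt$ and $c_K=\Gamma(\frac{K+1}2)/[\sqrt\pi\,\Gamma(\frac K2)]$. Under $G$, the variable $t$ has the weight $c_K(1-t^2)^{K/2-1}(\sqrt bL/B)^K$, and the mean of $Y$ at fixed $t$ is $Kb/2B$. Equation~(\ref{eq:flux}) becomes
\begin{align}
1-2F(v)={}&c_K\int_{-1}^1d\lambda\int_0^{\min(1,1/|v|)}dq\;(1-t^2)^{K/2-1}\Bigl(\frac{\sqrt b\,L}B\Bigr)^{K}\nonumber\\
&\times\Bigl\{\frac{h(1-t^2)}{bL}\Bigl[1+\frac{(K-1)q^2\mu}{2LB}\Bigr]-v\Bigl[1+\frac{Kq^2\mu}{2LB}\Bigr]\Bigr\},\qquad t=vq,
\label{eq:F}
\end{align}
and $f=F(0)$. Replacing $\alpha$ by $1/\alpha$ preserves $g$ and reverses $a$. It thus reverses $v$, and $f(1/\alpha)=1-f(\alpha)$ for every $K$.

Two limits of $f$ are elementary. For weak coupling, expand (\ref{eq:F}) at $v=0$ in $1/g$. The moments of $b$ under the weight $b^{K/2-1}dq$ are $\langle b\rangle=K/(K+1)$ and $\langle b^2\rangle=\langle b\rangle(K+2)/(K+3)$. They give $1-2f=(h/g)\{1+K/[2(K+3)g^2]+O(g^{-4})\}$, that is,
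\begin{equation}
f(\alpha)=1-f(1/\alpha)=\frac{3\alpha^2}{K+3}+O(\alpha^4).
\label{eq:weak}
\end{equation}
For many channels and $g>1$, rescale $q$ by $K^{-1/2}$. Then $(\sqrt bL/B)^K$ turns into $\exp[-Kq^2(g-\lambda)/2L]$. The convergence is dominated, since $1-\sqrt bL/B\ge q^2(g-1)/[2(g+1)]$. For $\alpha<1$ the result is
\begin{equation}
\lim_{K\to\infty}(1-2f)=\frac h2\int_{-1}^1\frac{d\lambda}{\sqrt{g^2-\lambda^2}}\Bigl[1+\frac{\mu}{2(g^2-\lambda^2)}\Bigr]
=\frac{3h}2\arcsin\frac1g-\frac{h^2}{2g^2}.
\label{eq:many}
\end{equation}

The onset of trapping is thus gradual even for many channels. Since $P>0$ almost everywhere, $0<f<1$ at every coupling. Trapping is often pictured as setting in for $N-K$ states at one critical $\alpha$ \cite{persson}. In fact the coupling beyond which $N-K$ widths decrease diverges with $N$. By (\ref{eq:weak}), a fraction of about $3/[(K+3)\alpha^2]$ of the resonances is still broadening at large $\alpha$.

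Two known results provide checks. For $K=1$, integrating $P$ over $\lambda$ and the phase of $\xi$ reproduces the joint density of width and Petermann factor $q^{-2}$ found by Fyodorov and Osman \cite{osman}. For $\beta\to\pi/2$ the coupling becomes Hermitian, and perturbation theory gives $v=(p-\varkappa)/k$, where $\varkappa$ is a level curvature with the density $\frac12(1+\varkappa^2)^{-3/2}$ \cite{curv}. This yields $f=\frac12(1-p/k)$, the limit $\hat g\to\infty$ of (\ref{eq:one}).

The experiment \cite{persson} has one channel. As long as opening the slit raises the transmission, the model predicts that fewer than half of the resonances narrow at any given opening. The reported shares, $47/127=37\%$ and $58/127=46\%$, both lie below this bound. Inserted into (\ref{eq:main}) they give $\alpha\approx0.82$ and $0.94$, or $T\approx0.99$ and $0.999$, which is plausible for a slit as wide as the waveguide. This is only a consistency check, since the published counts refer to a whole sweep and the sample is small. A test without free parameters requires the signs of $\dot\Gamma_n$ at each opening, together with $\kappa$ from the mean reflection amplitude $(1-\kappa)/(1+\kappa)$. Such a test would be sensitive: at $T=0.8$ and $\alpha<1$, Eq.~(\ref{eq:main}) gives only $f\approx0.10$.

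In summary, we have derived the fraction of trapped resonances, and the distribution of the rates at which the widths change, at arbitrary coupling. The results hold in a single large sample for all spectra obeying (A) and (B). They rest on the identity (\ref{eq:div}), which turns the count of trapped states into a surface integral. They concern the motion of the poles at a given coupling and do not tell how often one pole turns along its trajectory. That question, regular cavities and broken time-reversal symmetry are not treated here.

\end{document}
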